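\documentclass[11pt,reqno,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\Col}{\mathcal{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title[Collision times for screw dislocations]{Collisions of screw dislocations: a short proof of the boundary and interior time estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hudson and Morandotti showed that a screw dislocation close to a free boundary is drawn into it, that two nearby dislocations of opposite sign collide, and that both collision times admit sharp upper bounds. We give a short, self-contained proof of these theorems. The force near the boundary is obtained from one algebraic inequality and the maximum principle. Both collision theorems then follow from one lemma, which bounds the distance travelled by every dislocation in terms of the gap that is closing. The argument covers multiply connected domains and also gives matching lower bounds.
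\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A crystal deforms plastically through the motion of line defects called dislocations. When these are parallel and of screw type, they can be treated as signed points in a planar cross--section. A law of motion for such points was formulated by Cermelli and Gurtin \cite{CG99}, and its well-posedness for short times was studied in \cite{BFLM15}. Solutions typically end in a collision. Collisions of signed particles have since been examined in several related models, among them charges on a line \cite{vMPP}, singular flows without boundary \cite[Section~6]{NS26}, and mixed systems of dislocations and disclinations \cite{CMS26}.

For screw dislocations in a general bounded domain, the basic results are due to Hudson and Morandotti \cite{HM17}, who determined
\begin{itemize}
\item[(i)] the force on a dislocation close to a free boundary, up to a bounded error;
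\item[(ii)] a bound on the time at which that dislocation reaches the boundary;
\item[(iii)] a bound on the time at which a close pair of opposite sign collides.
\end{itemize}
In (ii) and (iii) they also showed that no other collision happens first. The note \cite{M17} sketches the same arguments, and we know of no other proof. Our purpose is to give a simpler one.

Throughout, $\Om\subset\R^2=\mathbb{C}$ is bounded, open and connected. For (i) and (ii) we assume that $\partial\Om$ is of class $\mathrm{C}^2$, with outward unit normal $\nu$, and we fix $\rho>0$ such that the open disks of radius $\rho$ tangent to the boundary satisfy
\begin{equation}\label{disks}
B_\rho(s-\rho\nu(s))\subset\Om,\qquad B_\rho(s+\rho\nu(s))\cap\Om=\emptyset\qquad\text{for all }s\in\partial\Om.
\end{equation}
For (iii), no regularity of $\partial\Om$ is needed.

\subsection{Energy, forces and equations of motion}
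Write the Dirichlet Green's function of $\Om$ as $-\frac1{2\pi}\log|x-y|+k(x,y)$. Dislocations at distinct points $z_1,\dots,z_n\in\Om$, with Burgers moduli $b_i\in\{-1,+1\}$, have the renormalised energy
\[
\E_n(z)=\sum_{i<j}b_ib_j\Big(k(z_i,z_j)-\frac1{2\pi}\log|z_i-z_j|\Big)+\frac12\sum_{i=1}^nk(z_i,z_i),
\]
and move according to
\begin{equation}\label{flow}
\dot z_i=f_i(z):=-\nabla_{z_i}\E_n(z),\qquad i=1,\dots,n.
\end{equation}
Set $K(x,y):=\nabla_yk(x,y)$. As $k$ is symmetric, the Peach--Koehler force $f_i$ equals
\begin{equation}\label{force}
f_i(z)=\sum_{j\ne i}b_ib_j\frac{z_i-z_j}{2\pi|z_i-z_j|^2}-\sum_{j=1}^nb_ib_jK(z_j,z_i).
\end{equation}
The second sum includes the self-interaction $j=i$.

\subsection{Aims and method}
Theorems \ref{thm:force}, \ref{thm:boundary} and \ref{thm:pair} below contain Theorems 3.1, 3.2 and 3.4 of \cite{HM17}, with constants at least as good. (Our references to \cite{HM17} are to the arXiv version of March 2017.) The proof is simpler in two respects.

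The first concerns the force. In \cite{HM17}, the self-interaction is estimated through Liouville's equation for $k(x,x)$, the Green's functions of a disk and of its exterior, the Laplacian of the distance function, and a gradient bound for Poisson's equation. The mutual interactions need a separate barrier argument. We use none of these. Instead we regard $K(x,y)$ as a harmonic function of $x$. Its boundary values are explicit, and they differ from those of the half-plane kernel by at most $2/(3\pi\rho)$. This one estimate handles all the terms $K(z_j,z_1)$ in \eqref{force}. It also holds in multiply connected domains, whereas Liouville's equation already fails on an annulus \cite{S72}.

The second concerns the other dislocations. For each type of collision, \cite{HM17} derives and solves a second differential inequality, which bounds from below the time needed for any competing collision. We observe instead that no dislocation moves faster than a fixed multiple of the rate at which the small gap closes. All displacements are therefore controlled by the initial size of that gap. This treats (ii) and (iii) together, and shows that the positions converge at the collision time.

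Several ingredients come from earlier work. We take from \cite{HM17} the differential inequality for the squared gap, the bound \eqref{Kfar} (reproved below), and the cancellation among the terms of a close pair. Comparison with a reflected charge is a classical way to study Green's functions near a boundary; see \cite{R90,BPW10,X16}. Lemma \ref{lem:image} is a version of it for the gradient, with an explicit constant. Bounding the length of a trajectory by the decrease of a scalar quantity is familiar from {\L}ojasiewicz's work on gradient flows \cite{L84}.

Section \ref{sec:prelim} contains the two lemmas, and Section \ref{sec:main} the theorems. Section \ref{sec:compare}, which is not used in the proofs, compares the bounds with those of \cite{HM17} and with exact solutions. Section \ref{sec:end} has some final comments.

\section{Preliminaries and estimates}\label{sec:prelim}

Let $d_1(x):=\dist(x,\partial\Om)$. We call the numbers $d_1(z_i)$ and $|z_i-z_j|$, $i<j$, the \emph{gaps} of a configuration $z\in\overline\Om{}^n$, and denote the smallest of them by $d_n(z)$. A minimum over the empty set is $+\infty$.

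We use the following standard facts, valid in every bounded planar domain \cite[Sections 4.3--4.4]{R95}. The harmonic measures $\omega_x$, $x\in\Om$, are probability measures on $\partial\Om$. For continuous $g$, the function $x\mapsto\int g\dd\omega_x$ is harmonic, and it equals $g$ if $g$ is continuous on $\overline\Om$ and harmonic in $\Om$. Finally,
\[
k(x,y)=\frac1{2\pi}\int_{\partial\Om}\log|y-p|\dd\omega_x(p),
\]
and $k$ is symmetric and smooth on $\Om\times\Om$. The forces are thus smooth on the open set $\{z\in\Om^n: d_n(z)>0\}$. Each initial configuration in this set determines a unique maximal solution of \eqref{flow}, whose interval of existence we call $[0,T)$.

\subsection{Estimates on the kernel}
Differentiating under the integral sign, and writing $v/|v|^2=1/\bar v$ in complex notation, we get
\begin{equation}\label{Krep}
K(x,y)=\frac1{2\pi}\int_{\partial\Om}\frac{\dd\omega_x(p)}{\bar y-\bar p}.
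\end{equation}
Hence $K(\cdot,y)$ is harmonic, and
\begin{equation}\label{Kfar}
|K(x,y)|\le\frac1{2\pi d_1(y)}\qquad\text{for all }x,y\in\Om.
\end{equation}
Each of the $2n-1$ terms in \eqref{force} therefore has modulus at most $1/(2\pi d_n(z))$, so that
\begin{equation}\label{speed}
|f_i(z)|\le\frac n{\pi d_n(z)}\qquad\text{for }i=1,\dots,n.
\end{equation}

Now assume \eqref{disks}. Let $y\in\Om$ have $d:=d_1(y)<\rho$, and let $s$ be a nearest boundary point, so that $y=s-d\nu(s)$. For $x$ near $y$ we have $\rho-|x-s+\rho\nu(s)|\le d_1(x)\le|x-s|$. At $x=y$, both bounds have value $d$ and gradient $-\nu(s)$. Consequently $d_1$ is differentiable at $y$, with
\begin{equation}\label{gradd}
\nabla d_1(y)=-\nu(s),
\end{equation}
and in particular $s$ is unique.

\begin{lemma}\label{lem:image}
Let $y$, $d$ and $s$ be as above. Translate and rotate the coordinates so that $s=0$ and $\nu(s)=-1$, whence $y=d$. Then, for every $x\in\Om$,
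\begin{equation}\label{image}
\Big|K(x,y)-\frac1{2\pi(x+d)}\Big|\le\frac{2\rho}{\pi(4\rho^2-d^2)}.
\end{equation}
\end{lemma}

\begin{proof}
The point $-d$ lies in the open exterior disk, so $x\mapsto1/(x+d)$ is holomorphic near $\overline\Om$. By \eqref{Krep},
\[
K(x,y)-\frac1{2\pi(x+d)}=\frac1{2\pi}\int_{\partial\Om}\Big(\frac1{d-\bar p}-\frac1{d+p}\Big)\dd\omega_x(p).
\]
The integrand vanishes at $p=0$. For any other $p\in\partial\Om$, put $w=1/p$ and $\alpha=\re w$. By \eqref{disks} we have $|p\pm\rho|\ge\rho$, that is, $2\rho|\re p|\le|p|^2$, or $|\alpha|\le1/(2\rho)$. Bounding each factor of the denominator below by its real part, we find
\[
\Big|\frac1{d-\bar p}-\frac1{d+p}\Big|=\frac{|w+\bar w|}{|1-d\bar w|\,|1+dw|}\le\frac{2|\alpha|}{(1-d\alpha)(1+d\alpha)}\le\frac{4\rho}{4\rho^2-d^2}.
\]
Since $\omega_x$ is a probability measure, \eqref{image} follows.
\end{proof}

\subsection{An estimate on a closing gap}
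Single out one gap and call it $r$. Let $R$ be the minimum of all the other gaps. Along a solution of \eqref{flow}, both are regarded as functions of time, and we write $r_0:=r(0)$.

\begin{lemma}\label{lem:gap}
Let $a>0$ and $0<r_*\le R_*$, and let $\eps\colon[0,r_*]\to[0,\frac15]$ be continuous. Suppose that, whenever a solution of \eqref{flow} is in
\[
U:=\{z\in\Om^n: 0<r<r_*,\ R>R_*\},
\]
the gap $r$ is differentiable in time and
\begin{equation}\label{hyp}
|r\dot r+a|\le a\,\eps(r).
\end{equation}
If $0<r_0<r_*$ and $R(0)>R_*+\frac{5n}{2\pi a}r_0$, then $T<\infty$ and $z$ extends continuously to $[0,T]$. Moreover $r(T)=0$, $R>R_*$ on $[0,T]$, and
\begin{equation}\label{time}
\Big|T-\frac{r_0^2}{2a}\Big|\le\frac5{4a}\int_0^{r_0}\xi\,\eps(\xi)\dd\xi.
\end{equation}
\end{lemma}

\begin{proof}
Let $[0,\tau)$ be the largest interval on which the solution exists and stays in the open set $U$. On this interval $r$ is locally Lipschitz, $d_n(z)=r$, and
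\begin{equation}\label{clock}
-r\dot r\ge\tfrac45a.
\end{equation}
Thus $r$ decreases and $\tau<\infty$. By \eqref{speed} and \eqref{clock},
\[
|\dot z_i|\le\frac n{\pi r}\le-\frac{5n}{4\pi a}\,\dot r.
\]
Each dislocation therefore traces a path of length at most $\frac{5n}{4\pi a}r_0$, and so has a limit at time $\tau$. No gap changes by more than twice this length, which gives $R>R_*$ on $[0,\tau]$. If $r(\tau)$ were positive, then $z(\tau)$ would belong to $U$ and the solution would continue in $U$ beyond $\tau$. Hence $r(\tau)=0$ and $\tau=T$. Finally, by \eqref{hyp} and \eqref{clock},
\[
\Big|aT-\frac{r_0^2}2\Big|=\Big|\int_0^T(a+r\dot r)\dd t\Big|\le\frac54\int_0^T\eps(r)(-r\dot r)\dd t=\frac54\int_0^{r_0}\xi\,\eps(\xi)\dd\xi.\qedhere
\]
\end{proof}

\section{Main results}\label{sec:main}

In the first two subsections, $z_1$ is near the boundary and $z':=(z_2,\dots,z_n)$ is well separated. As in \cite{HM17}, we describe this situation by the set
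\[
\Dom_{n,\delta,\gamma}:=\{z\in\Om^n: d_1(z_1)<\delta,\ d_{n-1}(z')>\gamma\}.
\]
On this set,
\begin{equation}\label{sep}
|z_1-z_j|\ge d_1(z_j)-d_1(z_1)>\gamma-\delta\qquad\text{for }j\ge2.
\end{equation}

\subsection{Attraction to the free boundary}

\begin{theorem}\label{thm:force}
Let $n\ge1$, $0<\delta\le\rho$ and $\gamma\ge2\delta$. If $z\in\Dom_{n,\delta,\gamma}$ and $s$ is the boundary point nearest to $z_1$, then
\begin{equation}\label{attract}
\Big|f_1(z)-\frac{\nu(s)}{4\pi d_1(z_1)}\Big|\le\frac{2n\rho}{\pi(4\rho^2-\delta^2)}+\frac{3(n-1)}{2\pi\gamma}\le\frac{2n}{3\pi\rho}+\frac{3(n-1)}{2\pi\gamma}.
\end{equation}
\end{theorem}

\begin{proof}
Use the coordinates of Lemma \ref{lem:image} with $y=z_1$. In \eqref{force}, replace each of the $n$ vectors $K(z_j,z_1)$ by $1/(2\pi(z_j+d))$. By \eqref{image}, this changes $f_1$ by at most $2n\rho/(\pi(4\rho^2-\delta^2))$. The self-interaction becomes $-1/(4\pi d)=\nu(s)/(4\pi d)$. For $j\ge2$, we have $|z_1-z_j|>\gamma/2$ by \eqref{sep}, and $|z_j+d|\ge d_1(z_j)>\gamma$ because $-d\notin\Om$. The two terms with index $j$ thus contribute at most $\frac1{\pi\gamma}+\frac1{2\pi\gamma}$.
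\end{proof}

\subsection{Collision with the boundary}

\begin{theorem}\label{thm:boundary}
Let $n\ge1$ and $\gamma_0>0$. Set $\Lambda:=n(3/\rho+12/\gamma_0)$, and let $0<\delta_0\le1/(5\Lambda)$. If $z(0)\in\Dom_{n,\delta_0,\gamma_0}$, then $T<\infty$ and the solution extends continuously to $[0,T]$, with
\[
z_1(T)\in\partial\Om,\qquad z'(T)\in\Om^{n-1}.
\]
All gaps other than $d_1(z_1)$ exceed $\gamma_0/2$ throughout $[0,T]$. With $r_0=d_1(z_1(0))$,
\begin{equation}\label{Tboundary}
|T-2\pi r_0^2|\le\frac{5\pi}3\Lambda r_0^3.
\end{equation}
In particular, $T\le2\pi\delta_0^2+O(\delta_0^3)$ as $\delta_0\to0$, uniformly in $z(0)$.
\end{theorem}

\begin{proof}
We apply Lemma \ref{lem:gap} with
\[
r=d_1(z_1),\quad r_*=\delta_0,\quad R_*=\gamma_0/2,\quad a=\frac1{4\pi},\quad\eps(r)=\Lambda r.
\]
The choice of $\delta_0$ gives $\eps\le\frac15$ on $[0,\delta_0]$, as well as $\delta_0<\rho$ and $\delta_0\le\gamma_0/(60n)$. Since $U\subset\Dom_{n,\delta_0,\gamma_0/2}$, Theorem \ref{thm:force} applies on $U$. There $\dot r=-\nu(s)\cdot f_1(z)$ by \eqref{gradd}, so
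\[
\Big|r\dot r+\frac1{4\pi}\Big|\le r\Big(\frac{2n}{3\pi\rho}+\frac{3(n-1)}{\pi\gamma_0}\Big)\le\frac{\Lambda r}{4\pi}.
\]
This is \eqref{hyp}. By \eqref{sep}, $R(0)>\gamma_0-\delta_0\ge\gamma_0/2+10n\delta_0$, which gives the condition on the initial data. The lemma now yields all the assertions, and \eqref{time} becomes \eqref{Tboundary}.
\end{proof}

\subsection{Collision of two dislocations}
Here $\Om$ is any bounded domain, $n\ge2$, $b_1=+1$ and $b_2=-1$. Write $z'':=(z_3,\dots,z_n)$. Let $\Col_{n,\zeta,\eta}$ be the set of $z\in\Om^n$ such that $0<|z_1-z_2|<\zeta$ and every other gap exceeds $\eta$.

\begin{theorem}\label{thm:pair}
Let $\eta_0>0$ and $0<\zeta_0\le\eta_0/(25n)$. If $z(0)\in\Col_{n,\zeta_0,\eta_0}$, then $T<\infty$ and the solution extends continuously to $[0,T]$, with
\[
z_1(T)=z_2(T)\in\Om,\qquad z''(T)\in\Om^{n-2}.
\]
All gaps other than $|z_1-z_2|$ exceed $0.9\,\eta_0$ throughout $[0,T]$. With $r_0=|z_1(0)-z_2(0)|$,
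\begin{equation}\label{Tpair}
\Big|T-\frac{\pi r_0^2}2\Big|\le\frac{\pi r_0^2}2\,\theta(r_0),\qquad\text{where }\theta(r):=\frac{2(n-2)r}{\eta_0}+\frac{r^2}{\eta_0^2}.
\end{equation}
In particular,
\begin{equation}\label{THM}
T\le\frac{\pi\zeta_0^2\eta_0^2}{2\big(\eta_0^2-\zeta_0^2-2(n-2)\zeta_0\eta_0\big)}.
\end{equation}
\end{theorem}

To verify \eqref{hyp} we need the usual interior gradient bound. If $u$ is harmonic near $\overline{B_L(x)}$, $|u|\le M$, and $e$ is a unit vector, then the mean value property of $\partial_eu$ and the divergence theorem give
\begin{equation}\label{grad}
|\partial_eu(x)|=\frac1{\pi L^2}\Big|\int_{\partial B_L(x)}u\;e\cdot\nu\Big|\le\frac M{\pi L}\int_0^{2\pi}|\cos\varphi|\dd\varphi=\frac{4M}{\pi L}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:pair}]
We apply Lemma \ref{lem:gap} with $r=|z_1-z_2|$, $r_*=\zeta_0$, $R_*=\eta:=0.9\,\eta_0$ and $a=1/\pi$. The condition on the initial data holds because $R(0)>\eta_0\ge\eta+\frac52n\zeta_0$.

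Let $z\in U=\Col_{n,\zeta_0,\eta}$. Put $e:=(z_1-z_2)/r$ and
\[
u(x):=e\cdot\big(K(x,z_1)+K(x,z_2)\big).
\]
Then $u$ is harmonic in $\Om$, and $|u|\le1/(\pi\eta)$ by \eqref{Kfar}. From \eqref{force},
\[
\dot r=e\cdot(f_1-f_2)=-\frac1{\pi r}+u(z_2)-u(z_1)+g,
\]
where $g$ collects the terms with $j\ge3$. There are $4(n-2)$ of these, each of modulus at most $1/(2\pi\eta)$, so $|g|\le2(n-2)/(\pi\eta)$.

Since $r<\eta_0/50$, each point of the segment $[z_1,z_2]$ is within $\eta_0/100$ of $z_1$ or $z_2$. The closed disk of radius $L:=0.89\,\eta_0$ about such a point therefore lies in $\Om$, and \eqref{grad} gives $|u(z_2)-u(z_1)|\le4r/(\pi^2\eta L)$. Hence
\[
|\pi r\dot r+1|\le\frac{2(n-2)r}\eta+\frac{4r^2}{\pi\eta L}\le\frac{12}5\,\frac{(n-2)r}{\eta_0}+\frac85\,\frac{r^2}{\eta_0^2}=:\eps(r),
\]
where we used $2/0.9<12/5$ and $0.9\cdot0.89\cdot\pi>5/2$. This is \eqref{hyp}, and $\eps(\zeta_0)\le\frac{12}{125}+\frac8{12500}<\frac15$.

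The lemma gives the assertions about the trajectory. It also gives \eqref{Tpair}, because
\[
\frac{5\pi}4\int_0^{r_0}\xi\,\eps(\xi)\dd\xi=\frac{\pi r_0^2}2\,\theta(r_0).
\]
Finally, $\theta$ is increasing and $\theta(\zeta_0)<1$, so
\[
T\le\frac{\pi\zeta_0^2}2\big(1+\theta(\zeta_0)\big)\le\frac{\pi\zeta_0^2}{2(1-\theta(\zeta_0))},
\]
which is \eqref{THM}.
\end{proof}

\section{Comparison of bounds and explicit examples}\label{sec:compare}

\subsection{The constants of Hudson and Morandotti}
Theorem 3.1 of \cite{HM17} assumes $\delta<\sigma\rho$ for some $\sigma\in(0,1)$, and $\gamma>\max\{2\delta,\rho\}$. Its bound on the left-hand side of \eqref{attract} is
\[
\frac{C_\sigma}{2\pi\rho}+(n-1)\frac{2(1+\sigma)\gamma(\gamma+2\rho)}{\pi\rho(\gamma-2\sigma\rho)^2},\qquad
C_\sigma=\log2+\frac1{4(1-\sigma)}+\frac{4-\sigma}{4(2-\sigma)^2}.
\]
Under the same assumptions, \eqref{attract} gives
\[
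\frac1{2\pi\rho}\cdot\frac4{4-\sigma^2}+(n-1)\Big(\frac2{3\pi\rho}+\frac3{2\pi\gamma}\Big).
\]
The latter bound is smaller. For the first terms, note that
\[
\frac4{4-\sigma^2}\le1+\frac\sigma3<\log2+\frac12+\frac\sigma4\le C_\sigma.
\]
For the second terms, $|\gamma-2\sigma\rho|<\gamma$, so the coefficient of $n-1$ in the bound of \cite{HM17} is at least $\frac2{\pi\rho}+\frac4{\pi\gamma}$.

Inequality \eqref{THM} is exactly the one stated in \cite[Theorem~3.4]{HM17}. The computation in the proof there ends with the smaller denominator $2(\eta_0^2-8\zeta_0^2-4(n-2)\zeta_0\eta_0)$; we have proved the stated, stronger form.

\subsection{Exact solutions in the unit disk}
The following solutions, computed in \cite[Section~4]{HM17}, test the error terms. In the unit disk, $k(x,y)=\frac1{2\pi}\log|1-x\bar y|$. For a single dislocation at distance $r<1$ from the boundary,
\[
\dot r=-\frac{1-r}{2\pi r(2-r)},\qquad\text{so}\qquad T=2\pi r_0^2+\frac{2\pi}3r_0^3+O(r_0^4).
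\]
For two dislocations of opposite sign at $\pm r/2$, with $r_0$ small,
\[
\pi r\dot r=-1+\frac{r^2}{1-r^4/16},\qquad\text{so}\qquad T=\frac{\pi r_0^2}2+\frac{\pi r_0^4}4+O(r_0^6).
\]
Thus the order of the error in \eqref{Tboundary} cannot be improved, and neither can that in \eqref{Tpair} when $n=2$.

\section{Concluding comments}\label{sec:end}

The geometry of the boundary enters the kernel estimate at a single point: inversion about $s$ maps the region outside the two tangent disks onto a strip of width $1/\rho$. The dynamics enters only through Lemma \ref{lem:gap}. The resulting smallness conditions, $\delta_0\le1/(5\Lambda)$ and $\zeta_0\le\eta_0/(25n)$, are explicit and invariant under dilations, and the second does not involve $\Om$ at all. Like the theorems of \cite{HM17}, our results concern the isotropic law \eqref{flow}. We have not treated motion constrained to glide directions \cite{CG99,BFLM15}.

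\end{document}
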